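\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\title{The $L^2$ metric for hyperbolic monopoles of every charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franchetti and Harland defined a complex-valued $L^2$ form on the moduli space of hyperbolic monopoles of charge $n$ and half-integer mass $p$, and evaluated it for $n=2$, $p=\frac12$. We evaluate it for all $n$ and $p$ in terms of the spectral curve. The answer is an algebraic term minus one integral over the sphere at infinity. For $n=2$ it gives closed formulae for every mass, and the form is always non-degenerate and is Riemannian on the inversion symmetric monopoles. In higher charge the form is non-degenerate on a dense open set, and everywhere if $2p+n>2n^{3/2}$. Its restriction to the inversion symmetric monopoles is indefinite once $n$ is large compared with $p$.
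\end{abstract}

\section{Introduction}

The study of hyperbolic monopoles began with Atiyah \cite{At}, who identified those of half-integer mass with circle-invariant instantons on $S^4$. They are classified by spectral curves \cite{At,MS}, and they are determined by the abelian connection that they induce on the sphere at infinity \cite{BA,MNS}. Because this connection varies with the monopole, the usual $L^2$ metric on the moduli space diverges \cite{Br}.

Franchetti and Harland \cite{FH1} removed the divergence by using a complex gauge condition found in \cite{FG}. They obtained a finite bilinear form $g$ for each charge $n$ and mass $p\in\frac12\mathbb N$, and computed it for $n=1$. In \cite{FH2} they computed it for $n=2$, $p=\frac12$, by constructing the zero modes and integrating over $H^3$. Their result is complex and non-degenerate, is positive on the inversion symmetric monopoles, and involves elliptic integrals on the spectral curve. They asked for a twistor expression for $g$ in any charge, and whether $g$ agrees with a form constructed by Nash \cite{Na}.

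In this article we compute $g$ for every charge and every mass for which it is defined. Let $P(z,w)=0$ be the spectral curve. A tangent vector to the framed moduli space corresponds to a variation $X$ of the polynomial $P$, and $X$ has a canonical splitting $X=Q_0+zQ_1$. With $W=Q_1\partial_wQ_0-Q_0\partial_wQ_1$, Theorem \ref{main} states that
\[
g(X,X)=\frac{\pi}{n}\Lambda(W)-\int_{\C}\frac{W(z,\bar z)}{P(z,\bar z)^2}\,dx\,dy .
\]
Here $\Lambda$ is a linear functional that depends algebraically on $P$. Neither the monopole fields nor the zero modes appear.

The proof compares the two possible signs in the gauge condition. For instantons on a compact generalized K\"ahler four-manifold, Hitchin \cite{Hi} showed by integration by parts that the two signs give the same metric. On $H^3$ we find that the same calculation leaves a boundary term, which we evaluate. Once that term is added, $g$ vanishes on two families of half-dimensional subspaces, of the kind studied in \cite{Na,BS}. We then show that this property determines a form up to scale.

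For $n=2$ we combine the formula with the spectral curves of Norbury and Rom\~ao \cite{NR}. This extends the main result of \cite{FH2} to every mass (Theorem \ref{two}). In higher charge (Theorem \ref{high}) we find that $g$ is not a multiple of Nash's form, and that positivity on the inversion symmetric monopoles can fail; it does so for $n=6$, $p=\frac12$. We prove that $g$ is non-degenerate on a dense open set for all $n,p$, and everywhere when $2p+n>2n^{3/2}$. We have not decided whether it is non-degenerate everywhere in the remaining cases with $n\ge3$.

Section \ref{setup} fixes notation and states the results that we quote. Section \ref{poly} identifies tangent vectors with polynomials, and Section \ref{comp} proves the formula. Sections \ref{ch2} and \ref{chn} treat charge 2 and higher charge, and Section \ref{concl} lists open questions. Two appendices contain supporting calculations.

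\section{Setting up}\label{setup}

\subsection{Conventions}
We use half-space coordinates $(x,y,\rho)$ on $H^3$, oriented by $dx\wedge dy\wedge d\rho$, and put $z=x+iy$, $\zeta=\rho e^{i\theta}$. Throughout, $n$ and $2p$ are positive integers and
\[
N=n+2p .
\]
A monopole $(A,\Phi)$ of charge $n$ and mass $p$ gives a smooth circle-invariant instanton $B=A-\Phi\,d\theta$ on $S^4=\C^2\cup\{\infty\}$, with covariant derivative $D$. The fixed sphere $S^2=\{\zeta=0\}\cup\{\infty\}$ is the boundary of $H^3$. We write $\langle s,t\rangle=-\frac12\operatorname{Tr}(st)$, extended complex bilinearly. On $S^2$ the section $\tau=\Phi/p$ is parallel, has unit length, and spans the circle-invariant part of the adjoint bundle.

Let $V_{a,b}$ be the space of polynomials of degree at most $a$ in $z$ and $b$ in $w$. Put $\bar X(z,w)=\overline{X(\bar w,\bar z)}$, and call $X$ real if $\bar X=X$. Polynomials are restricted to $S^2$ by setting $w=\bar z$. We write $\partial=\partial_z$ and $\db=\partial_{\bar z}$. An integral with no stated domain is over $\C$ with measure $dx\,dy$.

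\subsection{The $L^2$ form}
Let $T$ be the space of complex solutions $u=(a,\phi)$ of the linearised Bogomolny equation for which $b=a-\phi\,d\theta$ is smooth on $S^4$ and
\begin{equation}\label{gauge}
\dv_A a+[\Phi,\phi]=2i\phi .
\end{equation}
The $L^2$ form is $g(u,u)=\int_{H^3}(\langle a,a\rangle+\langle\phi,\phi\rangle)\,\mathrm{vol}$. The opposite sign in \eqref{gauge} gives the complex conjugate form. With our orientation, \eqref{gauge} is the sign that matches the spinor conventions and final formulae of \cite{FH2}. We use two results of \cite{FH1}.

\medskip\noindent\textbf{(F1)} The space $T$ is the complexified tangent space of the framed moduli space $M^f$. It has dimension $4n$, and $g$ is finite on it. It maps onto the complexified tangent space of the unframed moduli space $M^u$, with kernel spanned by $Y_0=(d_A\Phi,0)$. Moreover $g(Y_0,Y_0)=2\pi np$.

\medskip\noindent\textbf{(F2)} The space $T$ is the tensor product of a $2n$-dimensional space of Dirac eigenspinors $\nu$ with the two-dimensional space of Killing spinors.

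\medskip
To write (F2) in components, use the frame of \cite{FH2} and set $\nu=-2i\rho^{3/2}(e^{-i\theta}\beta,\alpha)$. Identify the Killing spinor $(c_1\rho^{1/2},(c_0+c_1z)\rho^{-1/2})$ with the polynomial $c_0+c_1z$. The eigenspinor equation becomes
\begin{equation}\label{dirac}
D_z\alpha+D_\zeta\beta=0,\qquad D_{\bar z}\beta=D_{\bar\zeta}\alpha ,
\end{equation}
and the tangent vector $\nu\otimes(c_0+c_1z)$ is
\begin{equation}\label{tensor}
b=(c_0+c_1z)(\alpha\,d\bar z+\beta\,d\bar\zeta)+c_1\bar\zeta\,(\alpha\,d\zeta-\beta\,dz).
\end{equation}
As a check, \eqref{gauge} reads $\dv_{\R^4}b=4b_\zeta/\bar\zeta$, and this follows from \eqref{dirac} and \eqref{tensor}. Taking $c_1=0$ shows that $\alpha,\beta$ are smooth on $\R^4$. The integrand of $g$ is $4\rho^2(\langle b_z,b_{\bar z}\rangle+\langle b_\zeta,b_{\bar\zeta}\rangle)$, so $g(u,u)=0$ for every vector of the form \eqref{tensor}.

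Restricting $g$ to the orthogonal complement of $Y_0$ gives a form on $M^u$. Its restriction to the submanifold $M^I$ of inversion symmetric monopoles is real \cite{FH1}.

\subsection{Spectral curves}
We label the geodesic from $\bar w$ to $z$ by $(z,w)\in\mathbb P^1\times\mathbb P^1$, and quote three facts.

\medskip\noindent\textbf{(S1)} \cite{At,BA,MNS} The spectral curve $S$ is the zero set of a real $P\in V_{n,n}$, which is positive on $S^2$ as a section of $\cO(n,n)$. The curvature on $S^2$ is
\begin{equation}\label{curv}
F=-2\tau\,\partial\db\log P\;dx\wedge dy .
\end{equation}
The space $M^u$ is a connected real-analytic manifold, and $S$ depends analytically on the monopole.

\medskip\noindent\textbf{(S2)} \cite{At,MS} The bundle $\cO_S(N,-N)$ has a trivialisation $\eta$. Its coboundary
\[
\varkappa\in H^1(\mathbb P^1\times\mathbb P^1,\cO(N-n,-N-n))
\]
spans the kernel of multiplication by $P$ on this group. Up to a fixed twist, the twistor bundle of the monopole is the extension with class $\varkappa$.

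\medskip
The dualising sheaf of $S$ is $\cO_S(n-2,n-2)$. By Serre duality, the class $\eta^{-1}\varkappa|_S\in H^1(S,\cO(-n,-n))$ defines a linear functional
\[
\Lambda:V_{2n-2,2n-2}\to\C .
\]
We fix its scale in Theorem \ref{main}.

\medskip\noindent\textbf{(S3)} \cite{Na} The pairing $(R,R')\mapsto\Lambda(RR')$ on $V_{n-1,n-1}$ is non-degenerate.

\medskip
This is Nash's vanishing theorem, $H^0(S,\widetilde E L^m(k-1,-1))=0$ in his notation. The bundle in that statement is the extension of $\cO_S(n-1,n-1)$ by $\cO_S(-1,-1)$ with class $\eta^{-1}\varkappa|_S$, and its connecting homomorphism is the pairing in (S3).

Let $\cT\subset V_{n,n}$ be the complex span of $P$ and of the derivatives $\dot P$ along paths in $M^u$. Differentiating $P\varkappa=0$ gives $\dot P\varkappa+P\dot\varkappa=0$. Restricting this to $S$ shows that
\begin{equation}\label{ann}
\Lambda(\cT\cdot V_{n-2,n-2})=0 .
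\end{equation}
If $\dot P=0$, the same identity gives $\dot\varkappa\in\C\varkappa$, so the twistor bundle is constant to first order. By the twistor correspondence the tangent vector is then $d_B\chi$ on $S^4\setminus S^2$. The section $\chi$ extends smoothly across $S^2$, because $d_B\chi$ does. Hence
\begin{equation}\label{imm}
T^{\C}M^u\cong\cT/\C P ,
\end{equation}
as in the deformation theory of \cite{Na}.

\section{Tangent vectors as polynomials}\label{poly}

\subsection{Boundary values of eigenspinors}
Define
\[
\cE=\{Q\in V_{n-1,n}:\ \Lambda(Q\cdot V_{n-1,n-2})=0\}.
\]
By (S3) the $n(n-1)$ conditions are independent, so $\dim\cE=2n$.

\begin{lemma}\label{bdry}
For each eigenspinor $\nu$ there is a unique $Q\in\cE$ such that $\alpha=-i\tau\,\db(Q/P)$ on $S^2$. The map
\[
u=\nu_0\otimes1+\nu_1\otimes z\ \longmapsto\ X=Q_0+zQ_1
\]
is an isomorphism $T\to\cT=\cE\oplus z\cE$. Modulo $P$, the polynomial $X$ is the variation of the spectral curve along $u$. The image of $Y_0$ is $-inP$, and for $X=P$ we have $Q_1=\partial_zP/n$.
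\end{lemma}

\begin{proof}
By \eqref{tensor} and circle invariance, $\nu\otimes1$ and $\nu\otimes z$ restrict to $\tau$-valued $(0,1)$-forms on $S^2$. Write these as $-i\tau\,\db h_0\,d\bar z$ and $-i\tau\,\db h_1\,d\bar z$, with $h_0,h_1$ smooth on $S^2$. Varying \eqref{curv} shows that $\partial\db h_j=\partial\db(\dot P_j/P)$, where $\dot P_j$ is the corresponding variation of $P$. So $h_jP\equiv\dot P_j$ modulo $P$, and $h_jP\in\cT$.

The function $h_1-zh_0$ is entire and of linear growth. Hence there is a unique choice of the additive constants for which $h_1=zh_0$. With this choice put $Q=h_0P$. Both $Q$ and $zQ$ lie in $\cT$, so $Q\in V_{n-1,n}$, and \eqref{ann} gives $Q\in\cE$. It is unique because $Q/P$ vanishes at $\infty$.

For $Y_0$ the Bogomolny equation gives $b_\zeta=\frac12\bar\zeta F_{xy}$, so $\alpha_1=\frac12F_{xy}$. By \eqref{curv}, $Q_1=-i\partial_zP$. The function $X/P$ is constant, since $Y_0$ does not move $S$, and its value is $\lim_{z\to\infty}zQ_1/P=-in$. By (F1) and \eqref{imm}, the map $T\to\cT$ is therefore an isomorphism. In particular $\nu\mapsto Q$ is injective, and so it is onto $\cE$.
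\end{proof}

From now on we identify $T$ with $\cT$. Since $\cT$ is closed under conjugation, we also have $\cT=\bar\cE\oplus w\bar\cE$. By \eqref{ann} and a dimension count, $\bar\cE$ is the space defined like $\cE$ with $z$ and $w$ exchanged.

\subsection{An algebraic form and its uniqueness}
For $Q,Q'\in\cE$ and $X=Q_0+zQ_1\in\cT$ put
\[
W(Q,Q')=Q'\partial_wQ-Q\partial_wQ',\qquad \omega_0(Q,Q')=\tfrac1n\Lambda(W(Q,Q')),\qquad G_0(X,X)=\omega_0(Q_0,Q_1).
\]
For $q'=(z',w')\in\C^2$, let $\cR_{q'}\in V_{n-1,n-1}$ be the polynomial with $\Lambda(\cR_{q'}R)=R(q')$ for all $R\in V_{n-1,n-1}$. It exists by (S3), and it is non-zero. The reproducing property gives $(w-w')\cR_{q'}\in\cE$ and $(z-z')\cR_{q'}\in\bar\cE$. Put
\[
\cK_{q'}=-2(z-z')(w-w')\cR_{q'}\in\cT .
\]

\begin{lemma}\label{unique}
For all $Q\in\cE$ and $X\in\cT$,
\begin{equation}\label{repro}
\omega_0\big((w-w')\cR_{q'},Q\big)=Q(q'),\qquad G_0(\cK_{q'},X)=X(q').
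\end{equation}
The form $G_0$ is non-degenerate and vanishes on each of the subspaces $(z-z')\cE$ and $(w-w')\bar\cE$. Every symmetric bilinear form on $\cT$ that vanishes on all these subspaces is a multiple of $G_0$.
\end{lemma}

\begin{proof}
For $Q,Q'\in\cE$ consider the Bezoutian
\[
Z(z,w;t)=\frac{Q(z,w)Q'(z,t)-Q'(z,w)Q(z,t)}{w-t},
\]
which has degree less than $n$ in each of $w$ and $t$. The formula $(Lr)(t)=\Lambda\big(Z\,r(w)\big)$ defines an operator on polynomials $r$ of degree less than $n$. The quotient $(r(w)-r(t))/(w-t)$ has degree at most $n-2$ in $w$, so the definition of $\cE$ gives $Lr=r\cdot L1$. Taking $r$ of degree $n-1$ shows that $L1$ is constant. The trace of $L$ is $\Lambda(Z|_{t=w})=\Lambda(W(Q,Q'))$. Hence $\Lambda(Z)=\omega_0(Q,Q')$ for every $t$. If $Q=(w-w')R$, we may take $t=w'$ to get
\begin{equation}\label{bez}
\omega_0\big((w-w')R,Q'\big)=\Lambda\big(R\cdot Q'(z,w')\big).
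\end{equation}
This proves the first identity in \eqref{repro}, and the second follows by polarising $G_0$.

The second identity shows that $G_0$ is non-degenerate and that the $\cK_{q'}$ span $\cT$. It therefore characterises $G_0$, and it is symmetric in $z$ and $w$. So exchanging $z$ and $w$ in the definition of $G_0$ gives the same form. As $G_0$ clearly vanishes on $(z-z')\cE$, it also vanishes on $(w-w')\bar\cE$.

Now suppose that $G=G_0(M\,\cdot\,,\cdot)$ vanishes on all these subspaces. Each of them is its own $G_0$-orthogonal complement, so $M$ preserves each. An element of $(z-z')\cE\cap(w-w')\bar\cE$ has the form $(z-z')(w-w')R$, where $R\in V_{n-1,n-1}$ is $\Lambda$-orthogonal to
\[
(w-w')V_{n-1,n-2}+(z-z')V_{n-2,n-1}.
\]
This sum consists of all elements of $V_{n-1,n-1}$ that vanish at $q'$, so $R\in\C\cR_{q'}$. Thus every $\cK_{q'}$ is an eigenvector of $M$. The eigenvalue is continuous in $q'$ and takes finitely many values, so it is constant. Hence $M$ is a scalar.
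\end{proof}

\section{Computing the $L^2$ form}\label{comp}

\subsection{Comparing the two gauge conditions}
For $X=Q_0+zQ_1\in\cT$ write $W=W(Q_0,Q_1)$, and define a symmetric bilinear form by
\[
G(X,X)=g(X,X)+\int\frac{W}{P^2}.
\]

\begin{lemma}\label{real}
$G(\bar X,\bar X)=\overline{G(X,X)}$.
\end{lemma}

\begin{proof}
Let $u,u'\in T$ correspond to $X,\bar X$. Put $f=X/P=\sigma_0+z\sigma_1$ with $\sigma_j=Q_j/P$, and similarly $\bar f=\sigma_0'+z\sigma_1'$. Let $\tilde u=(\tilde a,\tilde\phi)$ be the conjugate of $u'$ with respect to $\mathfrak{su}(2)$. It satisfies \eqref{gauge} with the opposite sign, and it varies $S$ in the same way as $u$. By \eqref{imm}, $b-\tilde b=d_B\chi$ for a smooth invariant $\chi$ on $S^4$. On $S^2$ we have $b=-i\tau\,\db f\,d\bar z$ and $\tilde b=i\tau\,\partial f\,dz$. So there $\chi=-i\tau(f+c)$ for a constant $c$.

Write $\langle u,u\rangle=\langle a,a\rangle+\langle\phi,\phi\rangle$. The two gauge conditions give, on $H^3$,
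\begin{align*}
\langle u,u\rangle-\langle\tilde u,\tilde u\rangle
&=\langle a+\tilde a,d_A\chi\rangle+\langle\phi+\tilde\phi,[\Phi,\chi]\rangle\\
&=\dv\langle a+\tilde a,\chi\rangle-2i\langle\phi-\tilde\phi,\chi\rangle
=\dv\langle a+\tilde a,\chi\rangle ,
\end{align*}
because $\phi-\tilde\phi=[\Phi,\chi]$.

The 1-form $j=\langle b+\tilde b,\chi\rangle$ is smooth and invariant on $S^4$. At Euclidean radius $r$ its components are $O(r^{-2})$ and their derivatives are $O(r^{-3})$. So the integral of the divergence over $\{\rho>\epsilon\}$ is the flux $-\int\epsilon^{-1}j_\rho$, and we may let $\epsilon\to0$ by dominated convergence. The limit of $j_\rho/\rho$ is $\frac12\dv_\perp j$, where $\dv_\perp$ is the divergence in the $\zeta$-plane. Therefore
\[
g(u,u)-\overline{g(u',u')}=-\frac12\int\dv_\perp j .
\]

The product rule gives
\[
\dv_\perp j=\langle\dv_\perp(b+\tilde b),\chi\rangle+4\langle b_\zeta,b_{\bar\zeta}\rangle-4\langle\tilde b_\zeta,\tilde b_{\bar\zeta}\rangle .
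\]
The last two terms vanish on $S^2$, because $b_\zeta=\tilde b_{\bar\zeta}=0$ there by \eqref{tensor}. From \eqref{dirac} and \eqref{tensor} we find, on $S^2$,
\[
\dv_\perp b=2(D_\zeta b_{\bar\zeta}+D_{\bar\zeta}b_\zeta)=4\alpha_1-2D_z(\alpha_0+z\alpha_1)=-i\tau\,(4\db\sigma_1-2\partial\db f).
\]
Conjugating the same formula for $u'$ gives $\dv_\perp\tilde b=i\tau\,(4\,\overline{\db\sigma_1'}-2\partial\db f)$. Hence
\begin{equation}\label{diff}
g(u,u)-\overline{g(u',u')}=2\int(f+c)\big(\db\sigma_1-\overline{\db\sigma_1'}\big).
\end{equation}

At infinity $\sigma_0=O(|z|^{-1})$ and $z\sigma_1\to f(\infty)$. Stokes' theorem gives $\int\db\sigma_1=\pi f(\infty)$ and
\[
2\int f\,\db\sigma_1=\int(\sigma_0\db\sigma_1-\sigma_1\db\sigma_0)+\int\db(\sigma_0\sigma_1+z\sigma_1^2)=-\int\frac{W}{P^2}+\pi f(\infty)^2 .
\]
The same identities hold for $\bar X$. On substituting them in \eqref{diff}, the terms involving $c$ and $f(\infty)$ cancel, and the lemma follows.
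\end{proof}

\subsection{The formula}
\begin{theorem}\label{main}
Let $n\geq1$ and $p\in\frac12\mathbb N$. For every monopole of charge $n$ and mass $p$, the functional $\Lambda$ can be scaled so that
\begin{equation}\label{norm}
\Lambda(PP_{zw}-P_zP_w)=nN .
\end{equation}
With this scale, for $X=Q_0+zQ_1$ with $Q_0,Q_1\in\cE$ and $W=Q_1\partial_wQ_0-Q_0\partial_wQ_1$,
\begin{equation}\label{formula}
\boxed{\;g(X,X)=\frac\pi n\,\Lambda(W)-\int_\C\frac{W(z,\bar z)}{P(z,\bar z)^2}\,dx\,dy\; .}
\end{equation}
The form on $M^u$ is $g(X,X)-g(X,P)^2/g(P,P)$.
\end{theorem}

\begin{proof}
Both $g(X,X)$ and $W$ vanish for $X\in(z-z')\cE$, so $G$ vanishes on these subspaces. By Lemma \ref{real} it also vanishes on the subspaces $(w-w')\bar\cE$. By Lemma \ref{unique} it is a multiple of $G_0$.

To find the multiple, take $X=P$. Lemma \ref{bdry} and (F1) give
\[
g(P,P)=-\frac{2\pi p}{n},\qquad W=-\frac1n(PP_{zw}-P_zP_w).
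\]
Since $\int\partial\db\log P=\pi n$, we obtain $G(P,P)=-\pi N/n$. This is non-zero, so $G_0(P,P)\ne0$ and the scale \eqref{norm} can be imposed. Then $G_0(P,P)=-N/n$, and so $G=\pi G_0$.
\end{proof}

\subsection{Nash's pairing and JNR monopoles}\label{nash}
The first term of \eqref{formula} has a twistor meaning. Nash's bundle $\hat N$ is the extension of $\cO_S(n,n)$ by $\cO_S$ with class $\eta^{-1}\varkappa|_S$, so $H^0(S,\hat N(-1,0))\cong\cE$. His pairing of two sections $s,s'$ is, by Serre duality, the sum of the residues of $s\wedge s'\,dz/P$ along any fibre $w=w'$. Suppose that $s$ corresponds to $(w-w')R$ and $s'$ to $Q'$. The polar part of $s/(w-w')$ represents the coboundary of $R$, so the sum is a fixed multiple of $\Lambda(R\cdot Q'(z,w'))$. Such sections $s$ span, so by \eqref{bez} Nash's pairing is a multiple of $\omega_0$.

For JNR monopoles $\Lambda$ is a finite sum. These have $p=\frac12$, distinct poles $z_0,\dots,z_n$, weights $c_j>0$, and \cite{BCS}
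\[
P=\sum_j c_j\prod_{l\ne j}(z-z_l)(w-\bar z_l).
\]
With $H=\prod_l(z-z_l)$ we can take $\eta=H(z)/\bar H(w)$. This expression extends $\eta$ off $S$ except at the points $(z_j,\bar z_l)$, $j\neq l$. Near such a point a holomorphic extension $\tilde\eta$ satisfies $H-\tilde\eta\bar H=hP$, with $h=H'/P_z$ at the point. So $\eta^{-1}\varkappa|_S$ is represented by the polar parts of $h/H$. Pairing these with $R\,dz/P_w$ and using \eqref{norm} gives
\[
\Lambda(R)=-\sum_{j\ne l}\frac{R}{P_zP_w}(z_j,\bar z_l).
\]
In particular this makes \eqref{formula} explicit for $n=3$, $p=\frac12$, a case proposed in \cite{FH2}.

\section{Charge 2}\label{ch2}

Let $e_1=1-z^2$, $e_2=i(1+z^2)$, $e_3=2z$. For $x\in\C^3$ put $P_x=\sum x_je_j(z)\bar e_j(w)$. We use Jacobi functions of modulus $k\in[0,1)$, with $k'^2=1-k^2$ and complete integrals $K,E$. Define
\[
(m_1(t),m_2(t),m_3(t))=(\operatorname{ds}t,\operatorname{cs}t,\operatorname{ns}t),\qquad v=\frac{K}{p+1},\qquad m_j=m_j(v).
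\]
Norbury and Rom\~ao \cite[\S3.3]{NR} showed that, up to isometry, the spectral curves of 2-monopoles are
\[
1+z^2w^2+2\operatorname{cn}\varrho\operatorname{dn}\varrho\;zw-\kappa\operatorname{sn}^2\!\varrho\;(z^2+w^2)=0,\qquad \varrho=\frac{K(\kappa)}{p+1},
\]
where the modulus is $\kappa\in[0,1)$. The Landen transformation $k=2\sqrt\kappa/(1+\kappa)$ \cite[\S22.7]{DLMF} and a permutation of the axes turn this into $P=P_m$. These monopoles are invariant under the dihedral group $D_2$, and their rotations make up $M^I$.

Put
\[
J_j=\int_0^v\frac{dt}{m_j(t)^2},\qquad
(C_1,C_2,C_3)=\Big(\frac{E-k'^2K}{k^2k'^2},\ -\frac{E}{k'^2},\ \frac{K-E}{k^2}\Big),
\]
\begin{equation}\label{lm}
\lambda_j=m_j\big((p+1)J_j-C_j\big),\qquad \mu_j=\tfrac12m_j\big(pJ_j-C_j\big).
\end{equation}
We have $\sum C_j=0$ and $\sum J_j=1/(m_1m_2m_3)$. The $J_j$ are elliptic integrals of the second kind: with $\mathsf E=\int_0^v\operatorname{dn}^2t\,dt$,
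\[
J_2=\frac{\operatorname{dn}v\operatorname{sc}v-\mathsf E}{k'^2},\qquad J_3=\frac{v-\mathsf E}{k^2}.
\]
Finally, set $t_j=\lambda_j\mu_j$ and $\mathcal D=t_1^2+t_2^2+t_3^2-2(t_1t_2+t_2t_3+t_3t_1)$.

As in \cite{FH2}, let $X_r$ and $Y_r$ be the rotations and boosts, with boundary values $\frac i2e_r\partial_z+\text{c.c.}$ and $\frac12e_r\partial_z+\text{c.c.}$ Let $X_0$ be the lift of $\partial/\partial k$ orthogonal to $Y_0$.

\begin{theorem}\label{two}
Let $n=2$ and $p\in\frac12\mathbb N$. For $(j,l,r)$ a cyclic permutation of $(1,2,3)$,
\begin{align*}
g(X_r,X_r)&=2\pi(m_j-m_l)^2\Big[\mu_r-\frac{(\mu_j-\mu_l)(\lambda_j-\lambda_l)}{\lambda_r}\Big],\\
g(Y_r,Y_r)&=2\pi(m_j+m_l)^2\Big[\mu_r-\frac{(\mu_j+\mu_l)(\lambda_j+\lambda_l)}{\lambda_r}\Big],\\
g(X_r,Y_r)&=2\pi i\,(m_j^2-m_l^2)\,\frac{\mu_j\lambda_l-\mu_l\lambda_j}{\lambda_r},\\
g(X_0,X_0)&=\frac{\pi k^2\mathcal D}{p(p+1)^2},\qquad g(Y_0,Y_0)=4\pi p .
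\end{align*}
All other products vanish. The form $g$ is non-degenerate at every point, and it is positive definite on $M^I$.
\end{theorem}

\begin{proof}
Appendix \ref{appA} shows that $\Lambda(P_x)=\lambda\cdot x$, that $\lambda\cdot m=0$, and that
\begin{equation}\label{mu}
\tfrac12\lambda_j-\frac1\pi\int\frac{|e_j|^2}{P^2}=\mu_j .
\end{equation}
By $D_2$ invariance, $\Lambda(e_j\bar e_l)=0$ for $j\ne l$.

\emph{Signs.} The functions $\operatorname{sd}^2$ and $\operatorname{sn}^2$ increase on $[0,K]$, and their integrals over this interval are $C_1$ and $C_3$. So $(p+1)J_j<C_j$ for $j=1,3$. Hence $\lambda_1,\lambda_3,\mu_1,\mu_3$ are negative, while $\lambda_2,\mu_2$ are positive. From $\lambda\cdot m=0$ and $\sum\mu_j/m_j=p/(2m_1m_2m_3)$ we get
\[
m_2\lambda_2=m_1|\lambda_1|+m_3|\lambda_3|,\qquad \frac{\mu_2}{m_2}>\frac{|\mu_1|}{m_1}+\frac{|\mu_3|}{m_3}.
\]
The Cauchy--Schwarz inequality now gives $\sqrt{t_2}>\sqrt{t_1}+\sqrt{t_3}$, and therefore $\mathcal D>0$.

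\emph{The form.} Let $\cL_r=\frac12(e_r\partial_z-e_r')$. Then $\cL_re_j=ie_l$ and $\cL_re_l=-ie_j$, so
\[
\cL_rP_x=i(x_je_l\bar e_j-x_le_j\bar e_l).
\]
Suppose that $\lambda\cdot x=0$. Then $\Lambda$ kills $P_x$ and each $\cL_rP_x$. It follows that $Q^0=2P_x-z\partial_zP_x$ and $Q^1=\partial_zP_x$ lie in $\cE$. One computes
\[
W(Q^0,Q^1)=-8\sum_{\rm cyclic}x_jx_l\,e_r\bar e_r .
\]
We have $P_x=\frac12(Q^0+zQ^1)$. Writing $\frac12e_r=\xi_0+\xi_1z+\xi_2z^2$, we also have
\[
\cL_rP_x=(\xi_0Q^1-\tfrac12\xi_1Q^0)+z(\tfrac12\xi_1Q^1-\xi_2Q^0),\qquad \xi_1^2-4\xi_0\xi_2=1 .
\]
So \eqref{formula} and \eqref{mu} give
\begin{equation}\label{q}
g(\cL_rP_x,\cL_rP_x)=-g(P_x,P_x)=2\pi\, \mathsf q(x),\qquad \mathsf q(x)=\sum_{\rm cyclic}\mu_rx_jx_l .
\end{equation}

The four planes $\{P_x\}$ and $\{\cL_rP_x\}$, with $\lambda\cdot x=0$, span $\cT$. They carry distinct characters of $D_2$, so they are mutually orthogonal. If $x\times x'=\varsigma\lambda$, the Gram determinant of $\mathsf q$ on $x,x'$ is $-\varsigma^2\mathcal D/4$. Since $\mathcal D>0$, the form $g$ is non-degenerate.

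The vector $Y_r=(\cL_r+\bar\cL_r)P$ equals $\cL_rP_x$ with $x_j=x_l=m_j+m_l$. The vector $X_r=i(\cL_r-\bar\cL_r)P$ equals $\cL_rP_x$ with $x_j=-x_l=i(m_j-m_l)$. In both cases $x_r$ is fixed by $\lambda\cdot x=0$. Substituting in \eqref{q} gives the first three formulae.

For $X_0$, differentiate $m_3^2-m_2^2=1$ and $m_3^2-m_1^2=k^2$ with respect to $k$. Together with $\lambda\cdot\dot m=0$, this gives $\dot m_3=km_2\lambda_1/(p+1)$ and $\dot m\times m=k\lambda/(p+1)$. As $\mathsf q(m)=p/2$, the Gram determinant gives the stated value of $g(X_0,X_0)$.

\emph{Positivity.} For $r=1,3$ we have $(\mu_j-\mu_l)(\lambda_j-\lambda_l)>t_2>t_r$ and $\lambda_r<0$. For $r=2$ we have $(\mu_3-\mu_1)(\lambda_3-\lambda_1)\le t_1+t_3<t_2$ and $\lambda_2>0$. So the bracket in $g(X_r,X_r)$ is always positive, which proves positivity for $k>0$. At $k=0$ the tangent space of $M^I$ is spanned by $X_1$, $X_3$, $\partial/\partial(k^2)$ and the rotations of the last vector about the axis of symmetry. The same inequalities apply there.
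\end{proof}

For $p=\frac12$ the curves of \cite{FH2} have $m\propto(2x_0^2+2,\,2x_0^2-2,\,x_0^4-1)$, and $k^2$ is the parameter of their elliptic integrals. As a check, at $x_0^2=3$ both Theorem \ref{two} and \cite{FH2} give
\[
g(X_3,X_3)=\pi+\frac{\pi^2}{\sqrt3},\qquad g(Y_3,Y_3)=3\pi-\frac{\pi^2}{\sqrt3},\qquad g(X_3,Y_3)=\frac{i\pi^2}{\sqrt3}.
\]
As $p\to\infty$ we have $\lambda_j\sim2\mu_j\sim-C_j/v$. So $\frac p\pi\,g(X_r,X_r)$, for $r=1,2,3$, tends to
\[
\frac{KE(K-E)}{E-k'^2K},\qquad\frac{K(K-E)(E-k'^2K)}{E},\qquad\frac{KE(E-k'^2K)}{K-E}.
\]
These are the angular coefficients of the Atiyah--Hitchin metric \cite{AH}.

\section{Higher charge}\label{chn}

Put $s=zw$. The axially symmetric monopole has \cite{MNS}
\[
P=\prod_j(s-s_j),\qquad s_j=-e^{2\pi ij/N},\qquad j=-\tfrac{n-1}2,\dots,\tfrac{n-1}2 .
\]

\begin{theorem}\label{high}
Let $n\ge2$ and $p\in\frac12\mathbb N$.
\begin{enumerate}
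\item[(a)] At the axially symmetric monopole, $g$ is non-degenerate and is not a multiple of $G_0$. Consequently $g$ is non-degenerate outside a proper real-analytic subset of $M^u$.
\item[(b)] The restriction of $g$ to $M^I$ is indefinite at this monopole if $N>2^{8p+3}(2p+8p\log N)$, and so for all large $n$ when $p$ is fixed. It is also indefinite there for $n=6$, $p=\frac12$.
\item[(c)] If $N>2n^{3/2}$, then $g$ is non-degenerate at every point.
\end{enumerate}
\end{theorem}

By Section \ref{nash}, part (a) shows that the $L^2$ pairing of eigenspinors is not a multiple of Nash's pairing when the two spaces are identified through the spectral curve. With this identification, the statement about pairings in the conjecture of \cite{FH1} is false for every $n\geq2$.

Throughout the proof we write $\omega(Q,Q')=\omega_0(Q,Q')-\frac1\pi\int W(Q,Q')/P^2$. Then $g(X,X)=\pi\omega(Q_0,Q_1)$, and $g$ is non-degenerate exactly when $\omega$ is.

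\subsection{The axially symmetric monopole}
By symmetry $\Lambda$ kills $z^aw^b$ for $a\ne b$. Since $P$ and the boost $sP'$ lie in $\cT$, \eqref{ann} shows that $\Lambda$ kills $s^lP$ and $s^{l+1}P'$ for $0\le l\le n-2$. With \eqref{norm}, this forces
\[
\Lambda(R)=-N\sum_j\frac{R(s_j)}{s_jP'(s_j)^2}.
\]
The polynomial $P(s)$ is real and palindromic, so $P'(s_j)=-s_j^{n-2}\overline{P'(s_j)}$. Hence
\[
\Lambda(s^{n-1}h)=N[h],\qquad\text{where}\quad [h]=\sum_j\frac{h(s_j)}{|P'(s_j)|^2}.
\]

Let $\varphi_0,\dots,\varphi_{n-1}$ be the monic orthogonal polynomials of this positive measure on the unit circle. They have real coefficients. Put $\varphi_d^*=s^d\varphi_d(1/s)$, $h_d=[\,|\varphi_d|^2]$ and $\gamma_d=\varphi_d(0)$. The Szeg\H o recursion \cite{Sz} is
\begin{equation}\label{szego}
\varphi_d=s\varphi_{d-1}+\gamma_d\varphi_{d-1}^*,\qquad \varphi_d^*=\varphi_{d-1}^*+\gamma_ds\varphi_{d-1},\qquad h_d=(1-\gamma_d^2)h_{d-1}.
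\end{equation}
Appendix \ref{appB} shows that $0<\gamma_d<1$ for $1\le d\le n-1$. In particular the $\varphi_d$ have non-negative coefficients.

For $1\le\ell\le n$ and $d=n-\ell$, orthogonality shows that
\[
A_\ell=w^\ell\varphi_d(s),\qquad \tilde A_\ell=z^{\ell-1}\varphi_d^*(s)
\]
lie in $\cE$. They have distinct weights under rotation, so they form a basis, and $\omega$ and $\omega_0$ pair $A_\ell$ only with $\tilde A_\ell$. Put $\Pi_l=\varphi_l(s)\varphi_l(1/s)/h_l$. Induction using \eqref{szego} gives
\[
s(\varphi_d'\varphi_d^*-\varphi_d\varphi_d^{*\prime})=h_ds^d\sum_{l<d}\Pi_l,\qquad\text{so}\qquad W(A_\ell,\tilde A_\ell)=h_ds^{n-1}\Big(\ell\,\Pi_d+\sum_{l<d}\Pi_l\Big).
\]
Since $[\Pi_l]=1$, we obtain $\omega_0(A_\ell,\tilde A_\ell)=Nh_d$ and $\omega(A_\ell,\tilde A_\ell)=\varpi_dh_d$, where
\[
\varpi_d=N-(n-d)I_d-\sum_{l<d}I_l,\qquad I_l=\int_0^\infty\frac{s^{n-1}\Pi_l}{P^2}\,ds .
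\]

Lagrange interpolation shows that $\varphi_{n-1}=P'/n$ and $h_{n-1}=1/n$. So $P=\tilde A_1+zA_1$, and $g(P,P)=-2\pi p/n$ gives $\varpi_{n-1}=2p$. For $s>0$, \eqref{szego} gives
\begin{equation}\label{mono}
\Pi_d-\Pi_{d-1}=\frac{\gamma_d}{h_ds^d}\big(s^2\varphi_{d-1}^2+\varphi_{d-1}^{*2}+2\gamma_ds\varphi_{d-1}\varphi_{d-1}^*\big)\ge\frac{\gamma_ds^d}{h_0}.
\end{equation}
As $\varpi_{d-1}-\varpi_d=(n-d)(I_d-I_{d-1})$, we conclude that
\[
\varpi_0>\varpi_1>\dots>\varpi_{n-1}=2p>0 .
\]
This proves the first sentence of (a). The second follows because \eqref{formula} is real-analytic on the connected manifold $M^u$.

\subsection{Inversion symmetric directions}
Let $1\le\ell\le n-1$, $d=n-\ell$, $\gamma=\gamma_d$ and $\epsilon=\pm1$. Put $\psi_\epsilon=s\varphi_{d-1}+\epsilon\varphi_{d-1}^*$. By \eqref{szego},
\[
\gamma\,w^\ell\psi_\epsilon=\epsilon A_\ell-\epsilon(1-\epsilon\gamma)zA_{\ell+1},\qquad
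\gamma\,z^\ell\psi_\epsilon=z\tilde A_\ell-(1-\epsilon\gamma)\tilde A_{\ell+1}.
\]
Therefore
\begin{equation}\label{sector}
2\gamma^2g(w^\ell\psi_\epsilon,z^\ell\psi_{\epsilon'})=\pi\epsilon\,h_{d-1}(1-\epsilon\gamma)\big[(1+\epsilon\gamma)\varpi_d-(1-\epsilon'\gamma)\varpi_{d-1}\big].
\end{equation}

The vector $X=(w^\ell+z^\ell)\psi_\epsilon$ is real. By rotational symmetry it is orthogonal to $P$, and $g(X,X)=2g(w^\ell\psi_\epsilon,z^\ell\psi_\epsilon)$. Inversion acts by $X\mapsto s^nX(-1/w,-1/z)$, so $X$ is tangent to $M^I$ when $\epsilon=(-1)^\ell$. For $\ell=1$, $\epsilon=-1$, equation \eqref{sector} gives $g(X,X)>0$. For $\ell=2$, $\epsilon=1$, it gives $g(X,X)<0$ exactly when
\begin{equation}\label{neg}
\varpi_{n-3}-\varpi_{n-2}>\gamma_{n-2}(\varpi_{n-3}+\varpi_{n-2}).
\end{equation}
Appendix \ref{appB} verifies \eqref{neg} in the cases listed in (b).

\subsection{Non-degeneracy for large mass}
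We first need the signature of $G_0$ on real polynomials, where it is real by Lemma \ref{real} and Theorem \ref{main}. At the axially symmetric monopole, replace every $\varpi$ by $N$ in \eqref{sector} to obtain $G=\pi G_0$. The result is zero for $\epsilon\ne\epsilon'$ and positive for $\epsilon=\epsilon'$. Also $2G_0(w^n,z^n)=Nh_0>0$, and the boost $zA_1-\tilde A_1$ is orthogonal to $P$ with square $Nh_{n-1}>0$. So the signature there is $(4n-1,1)$.

By non-degeneracy and connectedness, the signature is the same at every monopole. Since $G_0(P,P)=-N/n$, the form $G_0$ is positive definite on the space $P^\perp_\R$ of real polynomials orthogonal to $P$. We write it there as a dot product.

For $z_0\in\C$ and $q_0=(z_0,\bar z_0)$, put $\mathsf v(z_0)=\cK_{q_0}/P(q_0)$. By \eqref{repro} this is real and $G_0(\mathsf v,P)=1$. So $\mathsf v=\xi-\frac nNP$ with $\xi\in P^\perp_\R$. Using \eqref{repro} again,
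\begin{equation}\label{xi}
\frac nN-\xi(z)\cdot\xi(z_0)=\frac{2|z-z_0|^2\,\cR_{q_0}(z,\bar z)}{P(z,\bar z)P(q_0)} .
\end{equation}
In particular $|\xi|^2=n/N$.

Next we bound the energy of $\xi$. Give $\cT$ the Hermitian inner product that extends $G_0$ from $P_\R^\perp\oplus i\R P$, so that $\|\mathsf v\|^2=2n/N$. The maximal isotropic subspaces $\cT_{z_0}=(z-z_0)\cE$ form a holomorphic subbundle of degree $-2n$ over $\mathbb P^1$, and $\mathsf v$ is a smooth section of it. So $\db\xi=\db\mathsf v$ lies in this subbundle and is null. Its conjugate $\partial\xi=\partial\mathsf v$ is then orthogonal to the subbundle, and equals $\mathrm{II}\,\mathsf v$, where $\mathrm{II}$ is the second fundamental form.

Isotropy makes $\mathrm{II}$ skew, so its singular values occur in pairs. The Chern--Weil formula gives $\int\|\mathrm{II}\|_{\rm HS}^2=2\pi n$. Therefore
\[
\int|\db\xi|^2\le\frac12\cdot\frac{2n}N\int\|\mathrm{II}\|^2_{\rm HS}=\frac{2\pi n^2}N .
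\]

Now let $Q$ lie in the kernel of $\omega$, and put $\sigma=Q/P$. Integration by parts gives $\omega_0(Q',Q)=\frac2\pi\int\sigma\,\db(Q'/P)$ for all $Q'\in\cE$. Take $Q'=(w-\bar z_0)\cR_{q_0}$. By \eqref{repro} and \eqref{xi},
\[
\sigma(z_0)=-\frac1\pi\int\frac{\xi(z_0)\cdot\db\xi(z)}{z-z_0}\,\sigma(z).
\]
As $\db\xi$ is null, the numerator has modulus at most $\sqrt{n/(2N)}\,|\db\xi|$.

Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li} states that $\|\,|z|^{-1}*h\|_4\le2\sqrt\pi\,\|h\|_{4/3}$ on $\R^2$. Since $\sigma=O(|z|^{-1})$ lies in $L^4$, H\"older's inequality gives
\[
\|\sigma\|_4\le\frac1\pi\sqrt{\frac n{2N}}\cdot2\sqrt\pi\,\|\db\xi\|_2\,\|\sigma\|_4\le\frac{2n^{3/2}}N\|\sigma\|_4 .
\]
If $N>2n^{3/2}$ this forces $Q=0$, which proves (c). \qed

\section{Conclusions}\label{concl}

Formula \eqref{formula} determines the $L^2$ form from the spectral curve for every charge and half-integer mass. Its first term is real and algebraic. Its second term integrates a rational function with poles on the spectral curve, and it is the source of the elliptic integrals found in \cite{FH2}.

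Two questions remain. We do not know whether $g$ is non-degenerate at every monopole when $n\ge3$ and $2p+n\le2n^{3/2}$. By Theorem \ref{main} this is now a question about one $2n\times2n$ Pfaffian. Also, the formulae of Theorem \ref{two} make sense for every real $p>0$, but we have identified them with an $L^2$ integral only for $2p\in\mathbb N$, the range in which \cite{FH1} defines it.

\appendix

\section{The charge 2 integrals}\label{appA}
For $m$ with positive entries put $I(m)=\frac1\pi\int P_m^{-1}$. If $\mathbf n\in S^2$ is the unit vector corresponding to $z$, then $|e_j|^2=(1+|z|^2)^2(1-\mathbf n_j^2)$. So $I$ is the spherical average of $(\sum a_r\mathbf n_r^2)^{-1}$, where $a_r=m_j+m_l$. Computing this average by a Gaussian integral gives
\[
I=\frac12\int_0^\infty\prod_r(1+ta_r)^{-1/2}dt=R_F(a_2a_3,a_3a_1,a_1a_2),
\]
where $R_F$ is Carlson's symmetric integral. Now $a_ja_l=m_r^2+m_1m_2+m_2m_3+m_3m_1$. The duplication formula \cite[\S19.26]{DLMF} therefore gives
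\[
I=\tfrac12R_F(m_1^2,m_2^2,m_3^2)=\frac14\int_0^\infty\prod_j(y+m_j^2)^{-1/2}dy .
\]
At $m=m(v)$ substitute $y+m_j^2=m_j(t)^2$, for which $dy=-2m_1(t)m_2(t)m_3(t)\,dt$. We obtain
\[
I=\frac v2,\qquad \frac1\pi\int\frac{|e_j|^2}{P^2}=-\frac{\partial I}{\partial m_j}=\frac12m_jJ_j .
\]
With \eqref{lm}, this proves \eqref{mu}.

To find $\Lambda$, put
\[
\Theta(m)=\int_0^{\pi/2}(m_3^2\cos^2t+m_1^2\sin^2t-m_2^2)^{-1/2}\,dt .
\]
At $m=m(v)$ we have $\Theta=K=NI$ and $\partial\Theta/\partial m_j=-m_jC_j$. Both $\Theta$ and $I$ are homogeneous of degree $-1$. So $\Theta-NI$ vanishes on the cone of spectral curves, and its gradient is $\lambda$. Hence $\lambda$ annihilates $m$ and $\dot m$, which are independent for $k>0$.

By \eqref{ann}, the functional $x\mapsto\Lambda(P_x)$ also annihilates $m$ and $\dot m$, so it is a multiple of $\lambda$. We have $PP_{zw}-P_zP_w=4\sum_{\rm cyclic}m_jm_l\,e_r\bar e_r$, and
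\[
4\sum_{\rm cyclic}m_jm_l\lambda_r=4(p+1)\,m_1m_2m_3\sum J_r=2N .
\]
By \eqref{norm} the multiple is $1$. The case $k=0$ follows by continuity.

\section{Estimates for the axially symmetric monopole}\label{appB}
Let $\mathbf t$ be the list of the $2p$ numbers $t_l=e^{2\pi il/N}$, $l=-\frac{2p-1}2,\dots,\frac{2p-1}2$, and put $U(s)=\prod_l(1-t_ls)$. Then $PU=1\pm s^N$, so $|P'(s_j)U(s_j)|=N$. Summing over all $N$ roots of $PU$ gives
\begin{equation}\label{weight}
[h]=\frac1N\int_0^{2\pi}h\,|U|^2\,\frac{d\theta}{2\pi},\qquad s=e^{i\theta},
\end{equation}
for Laurent polynomials $h$ with exponents between $1-n$ and $n-1$.

\emph{Positivity of $\gamma_d$.} On the unit circle $|U|^2=\sum_a(-s)^a\,\mathsf e_{2p+a}(\mathbf t,\mathbf t)$, where the $\mathsf e_a$ are the elementary symmetric functions. Cramer's rule and the dual Jacobi--Trudi identity \cite{Ma} express $\gamma_d$ through Schur functions of rectangular shapes:
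\[
\gamma_d=\frac{\det(\mathsf e_{2p-1+a-b})_{d\times d}}{\det(\mathsf e_{2p+a-b})_{d\times d}}=\frac{\mathsf s_{(d^{2p-1})}(\mathbf t,\mathbf t)}{\mathsf s_{(d^{2p})}(\mathbf t,\mathbf t)} .
\]
By the Littlewood--Richardson rule, the numerator and denominator are non-empty sums of products $\mathsf s_\kappa(\mathbf t)\,\mathsf s_{\kappa'}(\mathbf t)$. The partitions that occur have at most $2p$ rows and at most $d<n$ columns. For these, Weyl's formula gives
\[
\mathsf s_\kappa(\mathbf t)=\prod_{1\le a<b\le2p}\frac{\sin(\pi(\kappa_a-\kappa_b+b-a)/N)}{\sin(\pi(b-a)/N)}>0 .
\]
So $\gamma_d>0$. The bound $\gamma_d<1$ follows from $h_d>0$.

\emph{Proof of \eqref{neg} for large $n$.} The coefficients of $P$ are the first $n+1$ coefficients of $1/U$, so they are bounded by those of $(1-s)^{-2p}$. Hence $P(1)\le N^{2p}$, and $P(s)=s^nP(1/s)\le2^{2p}s^n$ for $s\ge2$. By \eqref{weight}, $h_0\le2^{4p}/N$. Then \eqref{mono} gives
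\[
\varpi_{n-3}-\varpi_{n-2}\ge\frac{2\gamma_{n-2}}{h_0}\int_2^\infty\frac{s^{2n-3}}{P^2}\,ds\ge2^{-8p-2}N\gamma_{n-2}.
\]
The function $y=sP'/P$ takes values in $[0,n]$ for $s>0$, and $y(1/s)=n-y(s)$. So
\[
I_{n-1}=\frac1n\int_0^\infty y(n-y)\frac{ds}s\le2\int_0^1y\,\frac{ds}s=2\log P(1)\le4p\log N .
\]
It follows that
\[
\varpi_{n-2}<\varpi_{n-3}=2p+I_{n-1}+I_{n-2}-2I_{n-3}\le2p+8p\log N .
\]
So \eqref{neg} holds when $N>2^{8p+3}(2p+8p\log N)$.

\emph{The case $p=\frac12$.} Here $P=(1-s^N)/(1-s)$, and \eqref{weight} gives
\[
\varphi_d=\frac1{d+1}\sum_{a=0}^d(a+1)s^a,\qquad\gamma_d=\frac1{d+1},\qquad h_d=\frac{d+2}{N(d+1)} .
\]
With $s=e^{2t}$ one finds
\[
\sum_{l<d}\Pi_l=\frac N{d+1}\sum_{a=1}^d(d+1-a)\frac{\sinh^2at}{\sinh^2t}.
\]
The standard integral $N\int_{-\infty}^\infty\frac{\sinh^2at}{\sinh^2Nt}\,dt=1-\frac{\pi a}N\cot\frac{\pi a}N$ then gives
\[
\sum_{l<d}I_l=\frac2{d+1}\sum_{a=1}^d(d+1-a)\Big(1-\frac{\pi a}N\cot\frac{\pi a}N\Big).
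\]
For $n=6$ the sums with $d=3,4,5$ are $0.7326$, $1.5680$ and $3.0547$ to four decimal places. So $\varpi_3>3.76$ and $\varpi_4<2.46$. Since $\gamma_4=\frac15$, condition \eqref{neg} reads $2\varpi_3>3\varpi_4$, and it holds.

\end{document}
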